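\documentclass[10pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.08in]{geometry}
\usepackage{microtype}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\setlist[enumerate]{label=(\roman*),leftmargin=2.15em,itemsep=0.15em,topsep=0.35em}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\lemref}[1]{\hyperref[#1]{Lemma~\ref*{#1}}}
\newcommand{\propref}[1]{\hyperref[#1]{Proposition~\ref*{#1}}}
\newcommand{\thmref}[1]{\hyperref[#1]{Theorem~\ref*{#1}}}
\newcommand{\secref}[1]{\hyperref[#1]{Section~\ref*{#1}}}

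\makeatletter
\def\@secnumfont{\bfseries}
\def\section{\@startsection{section}{1}%
  \z@{.7\linespacing\@plus\linespacing}{.5\linespacing}%
  {\normalfont\bfseries\centering}}
\makeatother

\title[An Implicit Function without the Gross Property]
{A Short Construction of an Implicit Function without the Gross Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 2026, Nadi answered a question of Eremenko by showing that Gross's star
theorem does not extend to implicit functions: a regular solution
$w=\varphi(z)$ of an equation $F(z,w)=0$, with $F$ entire, can become
infinite at a finite distance on every ray from its centre. We give a short
proof of this theorem. The curve $F=0$ is parametrized by a formula in the
logarithms of two infinite products, and Rouch\'e's theorem continues
$\varphi$ to an explicit radially slit disc. No gluing of surfaces,
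uniformization, or potential theory is needed.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Throughout, $\Delta(z,r)$ is the open disc with centre $z$ and radius $r$,
$\D$ is the unit disc, and $\Log$ is the principal logarithm. If $F$ is an
entire function on $\C^2$ with $F(z_0,w_0)=0$ and $F_w(z_0,w_0)\ne0$, then
the conditions
\[
 F(z,\varphi(z))=0,\qquad \varphi(z_0)=w_0
\]
determine a holomorphic germ $\varphi$ at $z_0$, called a regular implicit
germ. Such a germ has the \emph{Gross property} when the directions of the
rays from $z_0$ along which it cannot be continued form a null set.

In 1918, Gross established this property for local inverses of functions
meromorphic in $\C$ \cite{Gross1918}. This covers the relations
$F(z,w)=z-f(w)$. In 1936, Sto\"ilow obtained for arbitrary $F$ the weaker
Iversen property, by which every path from $z_0$ is a uniform limit of paths
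from $z_0$ along which $\varphi$ can be continued \cite{Stoilow1936}. The
gap between these results is the subject of a question of Eremenko
\cite{Eremenko2015}.

\medskip
\noindent\textbf{Eremenko's problem.}
Must a regular implicit germ of an entire function of two variables have the
Gross property?
\medskip

In 2026, Nadi showed that every direction can be exceptional
\cite[Theorem~1.1]{NadiImplicit}. Our purpose is to give a simpler proof of
that result. In its statement, \emph{reduced} means that $F$ vanishes to
order one on each irreducible component of its zero set.

\begin{theorem}[Nadi]\label{thm:main}
There are a reduced entire function $F$ on $\C^2$ and a point $(z_0,w_0)$,
with $F(z_0,w_0)=0$ and $F_w(z_0,w_0)\ne0$, whose implicit germ $\varphi$
has the following property. To each $\theta\in[0,2\pi)$ there corresponds
$R_\theta\in(0,\infty)$ such that $\varphi$ continues analytically along
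$z_0+te^{i\theta}$, $0\leq t<R_\theta$, and
\[
 |\varphi(z_0+te^{i\theta})|\longrightarrow+\infty
 \qquad(t\to R_\theta^-).
\]
\end{theorem}

In our example $(z_0,w_0)=(0,0)$, the radii $R_\theta$ are given by
\eqref{eq:radii}, and even $\re\varphi$ tends to $+\infty$.

The proof in \cite{NadiImplicit}, the only earlier one known to us, adapts a
construction of Stephenson \cite{Stephenson1988}. A Riemann surface is glued
from infinitely many pieces and uniformized, its boundary is studied by
harmonic measure and Brownian motion, and it is mapped properly to $\C^2$ by
means of a peak function and the universal covering of
$\C\setminus\{0,1\}$. We replace these steps by the formulas
\[
 u=\log A(\zeta),\qquad v=\log B(\zeta),\qquad
 w=u^2+v^2,\qquad z=\zeta+\eps ue^{-w},
\]
where $A$ and $B$ are infinite products in $\D$. On a radially slit disc,
the real part of $(u,v)$ dominates its imaginary part. There $\re w$ grows
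to $+\infty$ along every radius, and $z$ is very close to $\zeta$. The term
$\eps ue^{-w}$ matters only on the other branches of the logarithms, where
it makes the map $(z,w)$ proper.

Several ingredients are borrowed. The passage from a proper map to the
function $F$, and the use of a generic parameter to make the base point
regular, follow \cite[Sections~4 and~5]{NadiImplicit}. Our slit disc plays
the part of the union of the corridors in
\cite{Stephenson1988,NadiImplicit}. Rouch\'e's theorem on discs of varying
radius is used to continue an inverse branch along rays in
\cite[Section~4]{NadiCapacity}. Lacunary products like $A$ and $B$ are
classical; see Bagemihl, Erd\H{o}s, and Seidel \cite{BES1953}. Pairing two
lacunary functions so that one of them is always large is also a known
device, used for example by Ramey and Ullrich \cite{RameyUllrich1991}. No
result of these papers is assumed. Apart from elementary function theory,
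we need only Remmert's proper mapping theorem and the solution of the second
Cousin problem in $\C^2$, both of which are also used in
\cite{NadiImplicit}.

\secref{sec:products} contains the estimates for $A$ and $B$. The proper map
and an inverse branch of its first coordinate are obtained in
\secref{sec:map}, and \thmref{thm:main} is deduced in
\secref{sec:main-proof}.

\section{Construction of two infinite products}\label{sec:products}

Let $c=10^6$, and define holomorphic functions in $\D$ by
\[
 A(z)=\prod_{n=0}^\infty\bigl(1+cz^{2^n}\bigr),\qquad
 B(z)=\prod_{n=0}^\infty\bigl(1-cz^{2^n}\bigr).
\]
At the points of $\D$ where $AB\ne0$, put
\[
 \lambda(z)=2+\max\bigl\{\bigl|\log|A(z)|\bigr|,\
                          \bigl|\log|B(z)|\bigr|\bigr\}.
\]
Slitting $\D$ radially outwards from each zero of $AB$ leaves the set
\[
 S=\bigl\{z\in\D:\ cz^{2^n}\notin(-\infty,-1]\cup[1,\infty)
                   \text{ for all }n\geq0\bigr\}.
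\]
It is open, since on a compact subset of $\D$ only finitely many $n$ impose
a condition. Moreover,
$S=\{te^{i\theta}:0\leq\theta<2\pi,\ 0\leq t<R_\theta\}$, where
\begin{equation}\label{eq:radii}
 R_\theta=
 \begin{cases}
  c^{-1/2^n},&\text{if $n\geq0$ is the least integer with
                     $2^n\theta\in\pi\Z$},\\
  1,&\text{if there is no such integer}.
 \end{cases}
\end{equation}
In the first case, $R_\theta e^{i\theta}$ is a zero of $AB$. In view of the
inequality
\begin{equation}\label{eq:log}
 |\Log(1+x)|\leq2|x|\qquad(|x|\leq1/2),
\end{equation}
the series
\[
 a(z)=\sum_{n=0}^\infty\Log\bigl(1+cz^{2^n}\bigr),\qquad
 b(z)=\sum_{n=0}^\infty\Log\bigl(1-cz^{2^n}\bigr)
\]
converge locally uniformly in $S$. They are holomorphic logarithms of $A$
and $B$, with $a(0)=b(0)=0$.

\begin{lemma}\label{lem:products}
Let $z\in\D$.
\begin{enumerate}
\item If $A(z)B(z)\ne0$, then $1-|z|\geq e^{-\lambda(z)}$.
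\item If $z\in S$, then $|\im a(z)|$ and $|\im b(z)|$ are at most
$\lambda(z)/2+6$.
\item Both $|A'(z)|$ and $|B'(z)|$ are at most $c(1-|z|)^{-c-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i) and (ii), put $x_n=c|z|^{2^n}$, and let $m\geq0$ be the least index
with $x_m\leq600$. Since $x_{n+1}=x_n^2/c$, we have $x_{m+j}\leq2^{-j}$ for
$j\geq1$. By \eqref{eq:log},
\begin{equation}\label{eq:tail}
 \sum_{n>m}\bigl|\Log\bigl(1\pm cz^{2^n}\bigr)\bigr|\leq2.
\end{equation}
In either product, each of the $m$ factors with $n<m$ has modulus greater
than $599>e^{2\pi}$. The two factors $1\pm cz^{2^m}$ have sum $2$, so one of
them has modulus at least one. Hence one of $\log|A(z)|$, $\log|B(z)|$ is at
least $2\pi m-2$, and
\[
 \lambda(z)\geq\max\{2,\,2\pi m\}\geq m+1.
\]
From $1/2\leq1-|z|^{2^m}\leq2^m(1-|z|)$ we get
$1-|z|\geq2^{-m-1}\geq e^{-\lambda(z)}$, which is (i). If $z\in S$, then
\eqref{eq:tail} bounds $|\im a(z)|$ and $|\im b(z)|$ by
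$\pi(m+1)+2\leq\lambda(z)/2+6$, which is (ii).

The Taylor coefficients of $1\pm cx$ are bounded in modulus by those of
$(1+x)^c$. Therefore the coefficients of $A$ and $B$ are bounded in modulus
by those of
\[
 \prod_{n=0}^\infty\bigl(1+z^{2^n}\bigr)^c=(1-z)^{-c}.
\]
Termwise differentiation gives (iii).
\end{proof}

For every $\theta$ we now have
\begin{equation}\label{eq:lambda-blowup}
 \lambda(te^{i\theta})\longrightarrow+\infty\qquad(t\to R_\theta^-).
\end{equation}
This follows from (i) when $R_\theta=1$, and from the vanishing of $AB$ at
$R_\theta e^{i\theta}$ otherwise.

Next we continue $a$ and $b$ to a small disc about each point of $S$. These
discs are allowed to cross the slits. For $z\in S$, put
\[
 \delta(z)=e^{-3c\lambda(z)},\qquad D_z=\Delta(z,\delta(z)).
\]

\begin{lemma}\label{lem:discs}
There is a constant $M>0$ with the following property. For each $z\in S$,
the germs of $a$ and $b$ at $z$ extend to holomorphic logarithms $a_z$ and
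$b_z$ of $A$ and $B$ on a neighborhood of $\overline{D_z}$ in $\D$, and the
functions
\[
 q_z=a_z^2+b_z^2,\qquad h_z=a_ze^{-q_z}
\]
satisfy
\begin{equation}\label{eq:disc-bounds}
 \re q_z\geq\tfrac12\lambda(z)^2-20\lambda(z)-98,
 \qquad |h_z|\leq M\delta(z)
 \qquad\text{on }\overline{D_z}.
\end{equation}
\end{lemma}

\begin{proof}
Write $\lambda=\lambda(z)\geq2$, and let $\zeta\in\overline{D_z}$. By
\lemref{lem:products}(i),
$1-|\zeta|\geq e^{-\lambda}-e^{-3c\lambda}\geq e^{-2\lambda}$. Since
$|A(z)|\geq e^{-\lambda}$, \lemref{lem:products}(iii) gives
\[
 \left|\frac{A(\zeta)}{A(z)}-1\right|
 \leq e^{\lambda}\cdot ce^{2(c+1)\lambda}\cdot e^{-3c\lambda}
 =ce^{-(c-3)\lambda}<\frac12.
\]
Thus $a_z=a(z)+\Log(A/A(z))$ is the required extension, and
$|a_z-a(z)|\leq1$ on $\overline{D_z}$ by \eqref{eq:log}. The same applies to
$b_z$. By the definition of $\lambda$ and \lemref{lem:products}(ii), on
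$\overline{D_z}$ we have
\[
 \lambda-3\leq\max\{|\re a_z|,|\re b_z|\}\leq\lambda-1,
 \qquad
 \max\{|\im a_z|,|\im b_z|\}\leq\lambda/2+7.
\]
The square of the first maximum is at least $\lambda^2-6\lambda$, a bound
which is trivial if $\lambda<3$. Since $\re(x^2)=(\re x)^2-(\im x)^2$, it
follows that
\[
 \re q_z\geq\lambda^2-6\lambda-2(\lambda/2+7)^2
 =\tfrac12\lambda^2-20\lambda-98.
\]
Also $|a_z|\leq2\lambda+6$, and so
\[
 \frac{|h_z|}{\delta(z)}
 \leq(2\lambda+6)\exp\bigl(-\tfrac12\lambda^2+(3c+20)\lambda+98\bigr).
\]
The right-hand side is a bounded function of $\lambda\in[2,\infty)$, and we
take $M$ to be its supremum.
\end{proof}

\section{Construction of a proper holomorphic map}\label{sec:map}

The set
\begin{equation}\label{eq:surface}
 \bigl\{(\zeta,u,v)\in\D\times\C^2:\ e^u=A(\zeta),\ e^v=B(\zeta)\bigr\}
\end{equation}
is closed in $\D\times\C^2$ and is locally the graph of a holomorphic map of
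$\zeta$. Let $X$ be its connected component through $o=(0,0,0)$. Then $X$ is
a Riemann surface, and it too is closed in $\D\times\C^2$. For $\eps\in\C$,
define on $X$
\[
 W=u^2+v^2,\qquad G_\eps=\zeta+\eps ue^{-W},\qquad J_\eps=(G_\eps,W).
\]

\begin{proposition}\label{prop:proper}
The map $J_\eps\colon X\to\C^2$ is nonconstant and proper for every
$\eps\ne0$. For all but countably many $\eps$, we have
$J_\eps^{-1}(0,0)=\{o\}$.
\end{proposition}

\begin{proof}
Let $K\subset\C^2$ be compact. On $J_\eps^{-1}(K)$ the functions
\[
 u=\eps^{-1}(G_\eps-\zeta)e^{W},\qquad v^2=W-u^2
\]
are bounded. Hence so is $\lambda(\zeta)=2+\max\{|\re u|,|\re v|\}$, and
\lemref{lem:products}(i) confines $\zeta$ to a compact subset of $\D$. Being
closed in $\D\times\C^2$, the set $J_\eps^{-1}(K)$ is therefore compact.

Near $o$ we have $W=2c^2\zeta^2+O(\zeta^3)$. Thus $W$ is nonconstant, and it
has only countably many zeros on $X$. Clearly $J_\eps(o)=(0,0)$. Any other
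preimage $(\zeta,u,v)$ of $(0,0)$ is a zero of $W$ with $\zeta+\eps u=0$.
Here $u\ne0$, for $u=0$ would force $\zeta=v=0$. So $\eps=-\zeta/u$ lies in
a fixed countable set.
\end{proof}

\begin{proposition}\label{prop:inverse}
If $|\eps|<1/M$, then there is a holomorphic map $\sigma\colon S\to X$ such
that $\sigma(0)=o$ and
\begin{equation}\label{eq:inverse}
 G_\eps(\sigma(z))=z,\qquad
 \re W(\sigma(z))\geq\tfrac12\lambda(z)^2-20\lambda(z)-98
 \qquad(z\in S).
\end{equation}
\end{proposition}

\begin{proof}
Let $z\in S$. For $\zeta\in\partial D_z$, \lemref{lem:discs} gives
$|\eps h_z(\zeta)|<\delta(z)=|\zeta-z|$. By Rouch\'e's theorem, the equation
\[
 \zeta+\eps h_z(\zeta)=z
\]
has exactly one root $\zeta=\eta(z)$ in $D_z$, and this root is simple. Put
\[
 \sigma(z)=\bigl(\eta(z),\,a_z(\eta(z)),\,b_z(\eta(z))\bigr).
\]
This point lies in the set \eqref{eq:surface}. Since $h_0(0)=0$, we have
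$\eta(0)=0$ and $\sigma(0)=o$.

To see that $\sigma$ is holomorphic, fix $p\in S$. As the root $\eta(p)$ is
simple, there is a holomorphic function $g$ near $p$ with $g(p)=\eta(p)$ and
$g(z)+\eps h_p(g(z))=z$. Let $z$ be close to $p$. Then $g(z)\in D_z\cap D_p$,
by the continuity of $g$ and $\delta$. On the convex set $D_z\cap D_p$ we
have $a_z=a_p$, because both are logarithms of $A$ that take the value
$a(z)$ at $z$. Likewise $b_z=b_p$, and so $h_z=h_p$ there. Uniqueness of the
root gives $\eta(z)=g(z)$. Thus $\sigma=(g,\,a_p\circ g,\,b_p\circ g)$ near
$p$, which is holomorphic.

Since $S$ is connected, $\sigma(S)\subset X$. The identity in
\eqref{eq:inverse} is the equation defining $\eta(z)$. The inequality
follows from \eqref{eq:disc-bounds}, as $W(\sigma(z))=q_z(\eta(z))$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main-proof}

We use two standard facts.
\begin{enumerate}
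\item The image of a connected Riemann surface under a nonconstant proper
holomorphic map to $\C^2$ is an irreducible closed analytic set of dimension
one. This is a case of Remmert's proper mapping theorem
\cite{Remmert1956}; see also \cite{Chirka1989}.
\item Every closed analytic subset of $\C^2$ of pure dimension one is the
zero set of a reduced entire function. This follows from the solvability of
the second Cousin problem in $\C^2$ \cite[Section~5.5]{Hormander1990}.
\end{enumerate}

\begin{proof}[Proof of \thmref{thm:main}]
By \propref{prop:proper}, we can fix $\eps$ with $0<|\eps|<1/M$ such that
$J=J_\eps$ is proper and $J^{-1}(0,0)=\{o\}$. By (i) and (ii), $J(X)$ is the
zero set of a reduced entire function $F$. Take $\sigma$ from
\propref{prop:inverse} and put $\varphi=W\circ\sigma$. Then $\varphi$ is
holomorphic in $S$, $\varphi(0)=0$, and $J(\sigma(z))=(z,\varphi(z))$. Hence
\[
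 F(z,\varphi(z))=0\qquad(z\in S).
\]

The holomorphic map $\sigma$ is injective, so $\sigma(S)$ is an open
neighborhood of $o$ in $X$. Since $J$ is proper, the set
$J(X\setminus\sigma(S))$ is closed, and by the choice of $\eps$ it omits
$(0,0)$. Near $(0,0)$, the zero set of $F$ is therefore exactly the graph of
$\varphi$. As $F$ is reduced, it is there the product of $w-\varphi(z)$ and
a holomorphic function without zeros. Thus $F_w(0,0)\ne0$, and $\varphi$
extends the implicit germ of $F$ at $(z_0,w_0)=(0,0)$ to all of $S$.

Finally, let $\theta\in[0,2\pi)$, and let $R_\theta\in(0,1]$ be given by
\eqref{eq:radii}. The segment $\{te^{i\theta}:0\leq t<R_\theta\}$ lies in
$S$, so the germ continues along it. By \eqref{eq:inverse} and
\eqref{eq:lambda-blowup},
\[
 |\varphi(te^{i\theta})|\geq\re\varphi(te^{i\theta})
 \geq\tfrac12\lambda(te^{i\theta})^2-20\lambda(te^{i\theta})-98
 \longrightarrow+\infty\qquad(t\to R_\theta^-).\qedhere
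\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{BES1953}
F.~Bagemihl, P.~Erd\H{o}s, and W.~Seidel,
\emph{Sur quelques propri\'et\'es fronti\`eres des fonctions holomorphes
d\'efinies par certains produits dans le cercle-unit\'e},
Ann. Sci. \'Ecole Norm. Sup. (3) \textbf{70} (1953), 135--147.

\bibitem{Chirka1989}
E.~M. Chirka, \emph{Complex Analytic Sets}, Kluwer, Dordrecht, 1989.

\bibitem{Eremenko2015}
A.~Eremenko, \emph{Singularities of implicit functions}, problem note,
April 4, 2015,
\url{https://www.math.purdue.edu/~eremenko/dvi/gross2.pdf}.

\bibitem{Gross1918}
W.~Gross, \emph{\"Uber die Singularit\"aten analytischer Funktionen},
Monatsh. Math. Phys. \textbf{29} (1918), 3--47.

\bibitem{Hormander1990}
L.~H\"ormander, \emph{An Introduction to Complex Analysis in Several
Variables}, 3rd ed., North-Holland, Amsterdam, 1990.

\bibitem{NadiCapacity}
S.~Nadi, \emph{Exceptional sets of positive capacity in Gross's star
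theorem}, preprint, 2026, arXiv:2609.29797.

\bibitem{NadiImplicit}
S.~Nadi, \emph{The Gross property for implicit functions}, preprint, 2026,
arXiv:2609.37451.

\bibitem{RameyUllrich1991}
W.~Ramey and D.~Ullrich, \emph{Bounded mean oscillation of Bloch
pull-backs}, Math. Ann. \textbf{291} (1991), 591--606.

\bibitem{Remmert1956}
R.~Remmert, \emph{Projektionen analytischer Mengen}, Math. Ann.
\textbf{130} (1956), 410--441.

\bibitem{Stephenson1988}
K.~Stephenson, \emph{Concerning the Gross star theorem}, Complex Analysis,
Joensuu 1987, Lecture Notes in Math., vol.~1351, Springer, Berlin, 1988,
pp.~328--338.

\bibitem{Stoilow1936}
S.~Sto\"ilow, \emph{Sur les fonctions analytiques dont les surfaces de
Riemann ont des fronti\`eres totalement discontinues}, Mathematica (Cluj)
\textbf{12} (1936), 123--138.

\end{thebibliography}

\end{document}
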